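\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{remintro}{Remark}
\numberwithin{equation}{section}

\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sS}{\mathscr S}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ev}{\operatorname{ev}}
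\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\vir}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Tropical correspondence in all dimensions]{Tropical correspondence for smooth log Calabi-Yau pairs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with a smooth anticanonical divisor $D$. The contact points of maximally tangent rational curves of a given class sweep out a divisor in $D$. For any maximal degeneration of $(X,D)$, in any dimension, we prove that the outgoing walls of the canonical wall structure are the tropicalizations of these divisors, and that this wall structure is the unique consistent completion of its initial walls. For toric Fano manifolds and Fano complete intersections we write down the initial walls, which makes the correspondence combinatorial. Gr\"afnitz proved such a correspondence for del Pezzo surfaces of degree $\geq3$. We also obtain his formula in degrees $1$ and $2$.
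\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq2$ and let $D$ be a smooth anticanonical divisor. For del Pezzo surfaces of degree $\geq3$, Gr\"afnitz \cite{Gra} showed that the logarithmic Gromov-Witten invariants $N_\beta$ counting rational curves with a single point on $D$ are computed by the unbounded walls of the wall structure \cite{GS1,CPS} of a toric degeneration:
\begin{equation}\label{eq:gra}
\log f_\out=\sum_\beta (D\cdot\beta)\,N_\beta\,x^{D\cdot\beta}.
\end{equation}
This is the analogue for a smooth divisor of the tropical vertex \cite{GPS}.

Here we allow any dimension, drop the positivity of $-K_X$, and allow degenerations that are not toric. For $n>2$ the curves move in families of virtual dimension $n-2$, so the number $N_\beta$ is replaced by a divisor on $D$. For lines in $\PP^3$ and a quartic surface this is the classical flecnodal curve.

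\subsection*{The statement}

Let $(\fX,\fD)\to T$ be a maximal degeneration of $(X,D)$ (Definition \ref{defi:deg}), with dual intersection complex $B$. Gross and Siebert \cite{GS4} construct a canonical wall structure on $B$, which we denote by $\sS_\infty$. The divisor $\fD$ defines an unbounded direction $m_\out$ on $B$, and projection along $m_\out$ maps the adjacent cells to the dual intersection complex $B_\infty$ of $\fD$. Put $x=z^{-m_\out}$. For a general point $y$ of a hyperplane in $B_\infty$, let $f_\out(y)$ be the product of the functions attached to the walls of direction $m_\out$ lying over $y$.

For a curve class $\beta$, let $\fZ_\beta$ be the pushforward to $\fD$ of the virtual class of genus $0$ stable log maps of maximal tangency. We will see that it is a well-defined $\mathbb Q$-divisor, and not merely a divisor class. It determines the invariants
\[ N_\beta(\gamma)=\int_{\vir{\sM(X,\beta)}}\ev^\star\gamma=\int_D\fZ_\beta\cdot\gamma,\qquad\gamma\in H^{2n-4}(D). \]
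We regard its tropicalization $\Trop\fZ_\beta$ as a multiplicity function on $B_\infty$.

\begin{thmintro}\label{thm:main}
For every maximal degeneration,
\[ \log f_\out(y)=\sum_\beta (D\cdot\beta)\cdot\Trop\fZ_\beta(y)\cdot t^\beta x^{D\cdot\beta}. \]
\end{thmintro}

For surfaces, summation over $y$ gives a formula of the form \eqref{eq:gra} (Corollary \ref{cor:surface}). The structure $\sS_\infty$ is itself defined by curve counts, so to obtain a correspondence theorem we must show that it is produced by scattering. The \emph{degree} of a wall is the intersection number of its curve class with $\fD$. Let $d_0\geq0$ be the smallest integer such that $\fD$ has degree $\geq-d_0$ on all curves corresponding to codimension one cells of $B$. If $\fD$ is relatively nef, then $d_0=0$.

\begin{thmintro}\label{thm:unique}
For every maximal degeneration, a consistent wall structure on $B$ is determined by its walls of degree $\leq d_0$. In particular this holds for $\sS_\infty$.
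\end{thmintro}

\begin{thmintro}\label{thm:ci}
Let $X$ be a smooth toric Fano variety or a smooth Fano complete intersection in projective space. Then $(X,D)$ has maximal degenerations for which $\sS_\infty$ is the unique consistent completion of the explicit slab functions \eqref{eq:slab}. Their outgoing walls compute $N_\beta(\gamma)$ for all ambient classes $\gamma$.
\end{thmintro}

The precise statements are Theorem \ref{thm:ci2} and Proposition \ref{prop:numbers}. They also cover complete intersections in products of projective spaces.

For the del Pezzo surfaces left open in \cite{Gra} the answer is a diagram in the plane. Let $X$ have degree $k\in\{1,2,3\}$. Define vectors $v_s=(a_s,b_s)$, $s\in\ZZ$, by $v_{s+3}=v_s-(0,ka_s)$ and
\[ (v_1,v_2,v_3)=\begin{cases}((1,0),(2,-1),(3,-2)),&k=1,\\((1,0),(1,-1),(2,-3)),&k=2,\\((1,0),(1,-1),(1,-2)),&k=3.\end{cases} \]
Put $d=a_1+a_2+a_3$. Let $\Pi\subset\RR^2$ be the polygonal line with successive edges $v_s$. From the midpoint of each edge draw two rays, with directions $\pm v_s$ and functions $(1+z^{\mp v_s})^{d/a_s}$. Complete the diagram by adding outgoing rays wherever rays meet, as in \cite[Theorem 1.4]{GPS}.

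\begin{thmintro}\label{thm:dP}
Let $f_\out$ be the product of the functions on the vertical rays over $[0,d)$, and let $x=z^{(0,-1)}$. Then \eqref{eq:gra} holds for $(X,D)$.
\end{thmintro}

\begin{remintro}
For $(\PP^2,E)$, individual walls are interpreted through torsion points in \cite{Gra}, and the canonical wall structure is used in \cite{GRS}. A symplectic correspondence for del Pezzo surfaces is due to Lin \cite{Lin}. Johnston \cite{Joh} expresses canonical wall invariants through logarithmic invariants of modifications. Canonical and algorithmic wall structures are compared by Goncharov \cite{Gon} for toric degenerations of K3 surfaces, and by Arg\"uz and Gross \cite{AG} for blow ups of toric varieties along hypersurfaces in disjoint toric divisors. The centres blown up in \S\ref{S:ci} meet each other, so the latter result does not apply to them.

We work in genus $0$ and assume that a maximal degeneration is given. Outside Theorems \ref{thm:ci} and \ref{thm:dP} we do not compute the initial walls. For $n\geq3$ the completion is the one described in \S\ref{S:scattering}; we do not use the algorithm of \cite{GS1} or its local rigidity hypothesis.
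\end{remintro}

\subsection*{Motivation}

A wall records a family of holomorphic discs. Far out in the direction $m_\out$ the discs close up to curves meeting $D$ once, and the position of the wall records how the contact point degenerates. This suggests comparing walls with the contact locus itself, before integrating over it. The comparison needs only a version of the decomposition formula \cite{ACGS1}, and no gluing. Theorem \ref{thm:unique} comes from a similar picture: an unbounded slab cannot be changed freely, because a theta function would detect the change at the bottom of the adjacent cell.

\subsection*{Plan of the paper}

In \S\ref{S:walls} we fix the setting and state what we use from \cite{GS4}. Theorem \ref{thm:main} is proved in \S\ref{S:trop} and Theorem \ref{thm:unique} in \S\ref{S:scattering}. In \S\ref{S:ci} we construct degenerations of complete intersections and compute their initial walls. Theorem \ref{thm:dP} is proved in \S\ref{S:dP}. In \S\ref{S:calc} we compare with classical numbers.

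\section{Degenerations and wall structures}\label{S:walls}

\subsection{The dual intersection complex}

\begin{defi}\label{defi:deg}
A \emph{maximal degeneration} of $(X,D)$ is a projective morphism $g:\fX\to T$ of smooth varieties with a simple normal crossings divisor $\Delta=\sum\Delta_i$ on $\fX$, subject to the following conditions.
\begin{enumerate}
\item The only component dominating $T$ is $\fD=\Delta_0$. The general fibre of $(\fX,\fD)$ is $(X,D)$, up to deformation.
\item All intersections of components are connected, and $K_\fX+\Delta\equiv\sum\alpha_i\Delta_i$ with $\alpha_i\geq0$ and $\alpha_0=0$. The components with $\alpha_i=0$ and their intersections are called \emph{good}.
\item There is a good point. Good curves meet only good components. On $\fX$, and on each good stratum of dimension $>1$, the good part of the boundary is connected.
\item Either $T$ is projective and $\Delta$ contains the preimage of an ample divisor, or $T$ is a pointed affine curve and $g$ is log smooth with connected fibres on all good strata.
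\end{enumerate}
\end{defi}

These conditions ensure Assumptions 1.1 and 1.2 of \cite{GS4}, under which the canonical wall structure is defined. See \cite[\S1.2]{GS4} for their relation to minimal models.

Put $r=\dim\fX$ and let $I$ index the good components. The dual intersection complex $(B,\sP)$ is the fan in $\RR^I$ with one coordinate cone for each good stratum. It has pure dimension $r$. Its rays are spanned by the unit vectors $e_i$, and $m_\out=e_0$. We identify a cone $\sigma$ with its set of indices and write $\Lambda_\sigma$ for its lattice.

Let $Q$ be the monoid generated by numerical classes of complete curves in $\fX$. For $A\in Q$ put
\[ \bar A=\sum_{i\in I}(A\cdot\Delta_i)\,e_i . \]
The \emph{degree} of $A$ is $A\cdot\fD$. The \emph{order} $|A|$ is its intersection number with a fixed ample divisor. All power series are completed with respect to the order.

A cone $\rho$ of codimension one corresponds to a smooth rational curve, of class $\kappa_\rho$. It lies in exactly two maximal cones $\sigma_\pm$, with additional generators $e_\pm$ (\cite[Proposition 1.3]{GS4}; the exceptional case there is excluded by $n\geq2$). The affine structure extends across $\rho$ by imposing the linear relation $\bar\kappa_\rho=0$.

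\subsection{Wall structures}

A \emph{wall} of class $A\in Q$ is a rational polyhedral cone $\fp$ of dimension $r-1$, contained in a cone of $\sP$, with a function $f_\fp=\exp(c\,t^Az^{-\bar A})$, $c\in\mathbb C$. Its \emph{direction} $\bar A$ must be nonzero and tangent to $\fp$. Walls in codimension one cones are called \emph{slabs}. A \emph{wall structure} is a set of walls, finitely many of each order.

For a general point $y$ of a rational hyperplane put $f_y=\prod_{\fp\ni y}f_\fp$. We identify wall structures with the same functions $f_y$. Accordingly, the walls of class $A$ are the terms of the $\log f_y$ containing $t^A$. For $y$ in a codimension one cone $\rho$ put
\[ F_y=t^{\kappa_\rho}z^{-\bar\kappa_\rho}f_y . \]

A \emph{broken line} for an integral point $p\in B$ comes in from infinity, in a maximal cone containing $p$, with the monomial $z^p$. While it carries $c\,t^Az^m$ it moves in direction $-m$. On crossing walls at a point $y$ inside a maximal cone, its monomial is multiplied by a term of $f_y^{|\langle\eta,m\rangle|}$, with $\eta$ the primitive normal. On passing from $\sigma_-$ to $\sigma_+$ at $y\in\rho$, it is multiplied by a term of $F_y^h$, where $h>0$ is the coefficient of $e_-$ in $m$.

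For general $q\in B$ let $\vartheta_p(q)$ be the sum of the final monomials of the broken lines ending at $q$. Each of them is a multiple of some $t^Az^{p-\bar A}$. We write $\vartheta_i=\vartheta_{e_i}$. Consistency in the sense of \cite{GHS} implies that the $\vartheta_p$ are global functions on the mirror family \cite[\S3.3]{GHS}. This is the only consequence of consistency that we use. Explicitly:
\begin{enumerate}
\item[(C1)] Inside a maximal cone, $\vartheta_p(q)$ changes only when $q$ crosses walls. At $y$ it changes by $z^m\mapsto z^mf_y^{\langle\eta,m\rangle}$, with $\eta$ positive on the side that $q$ leaves.
\item[(C2)] For general $y\in\rho$, take the limit of $\vartheta_p(q)$ as $q\to y$ in $\sigma_\pm$. Let $\vartheta^\pm_{[h]}$ be its part of degree $h$ in $z^{e_\pm}$. Then $\vartheta^\pm_{[-h]}=F_y^h\,\vartheta^\mp_{[h]}$ for all $h\geq0$.
\end{enumerate}

\subsection{The canonical wall structure}

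Consider a punctured map \cite{ACGS2} to $(\fX,\Delta)$ of genus $0$ with one puncture, and orient its tropicalization towards the leg. We use two facts from \cite[\S2]{GS4}.
\begin{enumerate}
\item[(P1)] The $i$-th coordinate of the direction of an edge, or of the leg, is the degree of $\Delta_i$ on the part of the curve behind it.
\item[(P2)] The tropical curve is balanced at all vertices in the interior of good cones of codimension $\leq1$. This also holds for the types obtained from it by contracting edges.
\end{enumerate}

We write $\tau$ both for a type and for the cone of tropical maps of that type. A \emph{wall type} is a realizable type of genus $0$, balanced as in (P2) and with $\dim\tau=r-2$, whose only leg sweeps out a cone $\fp_\tau\subset B$ of dimension $r-1$. Let $k_\tau$ be the index in its saturation of the image of $\Lambda_\tau\oplus\ZZ$ under the map parametrizing $\fp_\tau$. Let $W_{\tau,A}$ be the virtual number of punctured maps of class $A$ marked by $\tau$, divided by $|\operatorname{Aut}\tau|$. The canonical wall structure $\sS_\infty$ of \cite[\S3.2]{GS4} consists of the walls
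\[ \big(\fp_\tau,\ \exp(k_\tau W_{\tau,A}\,t^Az^{-\bar A})\big). \]

\begin{thm}[{\cite[Theorems B and C]{GS4}}]\label{thm:GS}
The wall structure $\sS_\infty$ is consistent, and
\[ \vartheta_p\vartheta_{p'}=\sum_AN^A_{pp'p''}\,t^A\vartheta_{p''},\qquad p''=p+p'-\bar A\in B. \]
Here $N^A_{pp'p''}$ is the invariant of \cite{GS3}. It counts genus $0$ punctured maps of class $A$ with contact orders $p,p',-p''$, the last puncture mapping to a fixed general point of the stratum of $p''$.
\end{thm}

For projective $\fX$ this needs only conditions (2) and (3) of Definition \ref{defi:deg}.

\section{Tropical curves and refinement}\label{S:trop}

\subsection{The divisor of contact points}

Let $\beta\in Q$ satisfy $w:=\beta\cdot\fD>0$ and $\beta\cdot\Delta_i=0$ for all $i\neq0$. These are the classes in Theorem \ref{thm:main}. By Definition \ref{defi:deg}(4), curves of class $\beta$ lie in fibres of $g$. On $X$ we sum over all curve classes mapping to $\beta$.

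Let $\sM$ be the moduli space of genus $0$ stable log maps to $(\fX,\Delta)$ of class $\beta$ with one marked point, of contact order $we_0$. It is proper over $T$ and has virtual dimension $r-2$ \cite{GS2}. Since the genus is $0$, its virtual class restricts to $\vir{\sM(X,\beta)}$ on a general fibre.

We have $\vir\sM=\varepsilon^![\fM]$, where $\varepsilon:\sM\to\fM$ is the strict morphism to the log smooth stack of prestable maps to the Artin fan. We shrink $\fM$ to the finitely many strata whose types are contractions of types occurring in $\sM$.

Give $\fD$ the log structure of the divisors $\Delta_i$, $i\neq0$. Let $\Sigma(\fD)$ be its cone complex and $B_\infty\subset\Sigma(\fD)$ the good part. The marked point has contact order zero with these divisors, so $\ev:\sM\to\fD$ is a log morphism, and it lies over a morphism from $\fM$ to the Artin fan of $\fD$. Its tropicalization $\ev:\tau\to\Sigma(\fD)$ is the position of the leg modulo $e_0$.

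\begin{lem}\label{lem:dim}
For no type $\tau$ of $\fM$ does $\ev(\tau)$ contain an open subset of a maximal cone of $B_\infty$.
\end{lem}

\begin{proof}
Call an edge or leg \emph{free} if it has nonzero direction and sweeps out an $r$-dimensional subset of $B$ as the tropical map varies in $\tau$. If the lemma fails, the leg is free.

A vertex of a free edge sweeps out a set of dimension $\geq r-1$. So it lies in a good cone of codimension $\leq1$, all adjacent cones are good, and the vertex is balanced. If the set has dimension $r$, balancing gives a second edge with nonzero direction. If it has dimension $r-1$, the first edge is transverse to it, and balancing gives a second transverse edge. In both cases the second edge is free. Starting from the leg we get an infinite path without backtracking in a finite tree, which is impossible.
\end{proof}

\begin{con}\label{con:refine}
Choose a smooth projective subdivision of $\Sigma(\fD)$ in which every $\ev(\tau)$ is a union of cones. Let $\tilde\fD\to\fD$ be the corresponding modification, and let $\tilde\fM\to\fM$ and $\tilde\sM\to\sM$ be its fine saturated pullbacks. The stack $\tilde\fM$ is log smooth and birational to $\fM$. Virtual pullback commutes with projective pushforward \cite{Man}, so $\vir{\tilde\sM}:=\varepsilon^![\tilde\fM]$ pushes forward to $\vir\sM$.

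By Lemma \ref{lem:dim}, the closed set $\ev(\tilde\sM)\subset\tilde\fD$ contains no good point, hence no good stratum. In particular it has dimension $\leq r-2$, and so does $\ev(\sM)$. Pushing forward to these sets, we obtain well-defined $\mathbb Q$-divisors
\[ \fZ_\beta=\ev_\star\vir\sM,\qquad\tilde\fZ_\beta=\ev_\star\vir{\tilde\sM}. \]
Away from the boundary components that are not good, $\tilde\fZ_\beta$ is the strict transform of $\fZ_\beta$.

A cone $\omega\subset B_\infty$ of dimension $r-2$ of the subdivision corresponds to a complete curve $C_\omega\subset\tilde\fD$ that meets only good components. The tropicalization of $\fZ_\beta$ is given, as usual, by
\[ \Trop\fZ_\beta(y)=\tilde\fZ_\beta\cdot C_\omega\quad\text{for }y\in\operatorname{Int}\omega, \]
and by zero inside the maximal cones. It does not change under further subdivision.
\end{con}

\subsection{Proof of the main theorem}

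\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta$ and $\omega$. The curve $C_\omega$ is the intersection of $r-2$ boundary divisors of $\tilde\fD$. Their pullbacks to $\tilde\sM$ come from Cartier divisors on $\tilde\fM$. Let $\fM_\omega$ be the intersection of the latter.

The cones of $\tilde\fM$ have the form $\tau\cap\ev^{-1}(\omega')$, and each maps onto a cone of the subdivision. A stratum lies in $\fM_\omega$ if and only if the image of its cone contains $\omega$. By Lemma \ref{lem:dim} the image then equals $\omega$. Every point of $\omega$ has a preimage in a face on which $\ev$ is injective, so some face maps bijectively onto $\omega$.

Hence $\fM_\omega$ has pure codimension $r-2$. Its components correspond to the set $\mathfrak H_\omega$ of types $\tau$ of $\fM$ with $\dim\tau=r-2$ and $\ev(\tau)\supset\omega$. The component of $\tau$ maps birationally to the closure $\fM_\tau$ of the stratum of $\tau$. Transversally to it, the $r-2$ equations define the finite toric morphism associated with $\tau\cap\ev^{-1}(\omega)\to\omega$. So its multiplicity is the degree
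\[ m_\tau=[\Lambda_\omega:\ev(\Lambda_\tau)] \]
of this morphism.

The stack of maps marked by $\tau$ is finite over $\fM_\tau$, of generic degree $|\operatorname{Aut}\tau|$. Hence $\varepsilon^![\fM_\tau]$ has degree $W_{\tau,\beta}$. As $\varepsilon^!$ commutes with intersecting by Cartier divisors,
\[ \tilde\fZ_\beta\cdot C_\omega=\sum_{\tau\in\mathfrak H_\omega}m_\tau W_{\tau,\beta}. \]

By (P2), $\mathfrak H_\omega$ is exactly the set of wall types with direction $we_0$ and nonempty moduli space in class $\beta$ whose wall lies over $\omega$. For such a type, the map parametrizing $\fp_\tau$ sends the generator of the summand $\ZZ$ to $we_0$. The saturation of its image contains $e_0$ and equals $\Lambda_\omega$ modulo $e_0$. Therefore $k_\tau=w\,m_\tau$. The coefficient of $t^\beta x^w$ in $\log f_\out$ on $\omega$ is thus $\sum_\tau k_\tau W_{\tau,\beta}=w\,\tilde\fZ_\beta\cdot C_\omega$.
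\end{proof}

\subsection{Degrees}

\begin{cor}\label{cor:surface}
Let $n=2$ and $\dim T=1$, and suppose that the good boundary of $\fD$ is the support of one fibre. Let $a_\omega$ be the multiplicity of $C_\omega$ in that fibre. Then
\[ \sum_\omega a_\omega\log f_\out(\omega)=\sum_\beta(D\cdot\beta)\,N_\beta\,t^\beta x^{D\cdot\beta}, \]
where $\omega$ runs over the rational rays of $B_\infty$.
\end{cor}

\begin{proof}
On $\tilde\fD$ the cycle $\sum a_\omega C_\omega$ is a fibre, so $\tilde\fZ_\beta$ has degree $N_\beta$ on it.
\end{proof}

In higher dimensions, let $\rho\ni0$ be a codimension one cone. Suppose that $\psi$ is a continuous piecewise linear function on the image of $\sigma_+\cup\sigma_-$ in $B_\infty$, with kinks given by a multiplicity function $\mathcal T$. Put
\[ \deg_\rho\mathcal T=\sum_{i\neq0}(\Delta_i\cdot\kappa_\rho)\,\psi(e_i). \]
This vanishes for linear $\psi$, so it depends only on $\mathcal T$.

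\begin{lem}\label{lem:degree}
We have $\deg_\rho\Trop\fZ_\beta=\fZ_\beta\cdot\kappa_\rho$.
\end{lem}

\begin{proof}
The pullback of $\fZ_\beta$ is $\tilde\fZ_\beta$ plus a boundary divisor. The latter is given by a piecewise linear function $\nu$ with $\nu(e_i)=0$, and its degree on $C_\omega$ is the kink of $\nu$ along $\omega$. The pullback has degree $\fZ_\beta\cdot\kappa_\rho$ on $C_\omega$ if $\omega$ lies in the image of $\rho$, and degree $0$ if $C_\omega$ is contracted. So we may take $\psi(q)=(\fZ_\beta\cdot\kappa_\rho)\,q_+-\nu(q)$, where $q_+$ is the coefficient of $e_+$.
\end{proof}

\section{Scattering}\label{S:scattering}

Let $\sS\neq\sS'$ be consistent wall structures. Call $C\in Q$ a \emph{discrepancy} at $y$ if the coefficients of $t^C$ for $\sS$ and $\sS'$ differ
\begin{itemize}
\item in $f_y$, when $y$ lies inside a maximal cone;
\item in $F_y$, when $y$ lies in a codimension one cone.
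\end{itemize}
Let $C$ be a discrepancy of minimal order. In the first case $C$ is the class of a wall in which $\sS$ and $\sS'$ differ. In the second case $C=A+\kappa_\rho$ for such a class $A$.

\begin{lem}\label{lem:key}
Let $C$ be a discrepancy of minimal order and put $c=\bar C$.
\begin{enumerate}
\item If $c$ has a positive coordinate, then $C$ is a discrepancy on some codimension one cone.
\item Let $C$ be a discrepancy on $\rho$, with adjacent cones $\rho\cup i$ and $\rho\cup j$. Let $k\in\rho$ satisfy $c_k>0$, and put $\rho'=(\rho\cup j)\setminus k$. Then $\rho'\cup i$ is a cone of $\sP$, the class $C$ is a discrepancy on $\rho'$, and $c_k=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each change in the monomial of a broken line raises its order, and a change occurs at each crossing of a codimension one cone. So the theta functions of $\sS$ and $\sS'$ agree in orders $<|C|$. Let $\delta_i(q)$ be the difference of the coefficients of $t^Cz^{e_i-c}$ in the two functions $\vartheta_i(q)$. Only broken lines whose monomial changes exactly once contribute to $\delta_i(q)$.

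(1) Suppose not. Then $C$ is a discrepancy inside a maximal cone $\sigma$, and $c\in\Lambda_\sigma$. For $j\in\sigma$, the order zero term of $\vartheta_j$ on $\sigma$ is $z^{e_j}$. By (C1), $\delta_j$ jumps at $y$ by $\langle\eta,e_j\rangle$ times the difference of the coefficients of $t^C$ in $f_y$. We will show that $\delta_j=0$ on $\sigma$ for all $j\in\sigma$, which is a contradiction.

Jumps occur only along hyperplanes parallel to $c$, so $\delta_j$ is constant on general lines parallel to $c$. Followed in direction $-c$, such a line reaches a general point $y$ of a facet $\sigma\setminus k$ with $c_k>0$. The $k$-th coordinate of $e_j-c$ is $-h$ for some $h\geq0$. Apply (C2) with $\sigma_+=\sigma$.

If $h>0$, the coefficient of $t^C$ in $F_y^h\vartheta^-_{[h]}$ involves only terms of $\vartheta^-$ of order $<|C|$, and terms of $F_y$ of class $C$ or of smaller order. All of these agree for $\sS$ and $\sS'$. If $h=0$, then $j=k\notin\sigma_-$. Every broken line for $e_j$ ending in $\sigma_-$ crosses a codimension one cone, where $C$ is not a discrepancy. So $\delta_j=0$ on $\sigma_-$. In both cases $\delta_j$ vanishes near $y$, hence on the line.

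(2) Put $\sigma=\rho\cup j$ and $m=e_i-c$. As $C=A+\kappa_\rho$ with $\bar A\in\Lambda_\rho$, we have $c_i=c_j=1$ and $m\in\Lambda_\sigma$. Since $i\notin\sigma$, the function $\vartheta_i$ has no term of order zero on $\sigma$. So $\delta_i$ is constant on $\sigma$, by (C1).

For general $q\in\sigma$, let $y$ be the point where $q+\RR_{\geq0}m$ leaves $\sigma$, and let $\rho''$ be the facet containing $y$. A broken line contributing to $\delta_i(q)$ must make its only change at $y$. Thus $\delta_i(q)$ is the difference of the coefficients of $t^C$ in $F_y$ if $\rho''\cup i$ is a cone, and is zero otherwise.

Since $m_j<0$, every general point of $\rho$ occurs as $y$. Hence the constant $\delta_i$ is nonzero. Since $m_k<0$, general points of $\rho'$ occur as well. So $\rho'\cup i$ is a cone and $C$ is a discrepancy on $\rho'$. The latter implies $c_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
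Suppose that $\sS\neq\sS'$ have the same walls of degree $\leq d_0$. Let $C$ be a discrepancy of minimal order. It equals $A$ or $A+\kappa_\rho$ with $A\cdot\fD>d_0$, so $c_0>0$. By Lemma \ref{lem:key}(1), $C$ is a discrepancy on a codimension one cone $\rho$. By Lemma \ref{lem:key}(2) with $k=0$, we may assume $0\notin\rho$. But then all slabs on $\rho$ have degree $0$, so there is no discrepancy on $\rho$.
\end{proof}

\begin{rem}\label{rem:algorithm}
The proof is an algorithm. Once all coefficients of the $f_y$ and $F_y$ of order $<|C|$ are known, (C1) and (C2) are linear in the coefficients of $t^C$. The argument for (2) computes an unknown slab coefficient from a slab of degree $0$ and from broken lines involving only known terms. The argument for (1) then gives the other walls.
\end{rem}

\section{Complete intersections}\label{S:ci}

\subsection{The degeneration}

\begin{con}\label{con:ci}
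Let $V$ be a smooth projective toric variety of dimension $r=n+l$, with toric prime divisors $V_i$ indexed by $I=\{0\}\sqcup I_1\sqcup\dots\sqcup I_l$. Suppose that each $L_j=\sum_{i\in I_j}V_i$ is nef, and choose general $H_j\in|L_j|$. Let $X=H_1\cap\dots\cap H_l$ and $D=X\cap V_0$, assumed nonempty.

Order each $I_j$. For $i\in I_j$ in turn, blow up the intersection of the strict transforms of $V_i$ and $H_j$. This gives $\pi:\fX\to V$. The strict transform $\Delta$ of the toric boundary is an anticanonical simple normal crossings divisor with the same dual complex. The strict transform of $H_j$ is linearly equivalent to $\sum_{i\in I_j}\Delta_i$ and disjoint from it. These pencils define a maximal degeneration $g:\fX\to(\PP^1)^l$ of $(X,D)$ in which all components are good.
\end{con}

From now on we identify classes with the same $\pi_\star A$ and $\bar A$. This affects nothing above, as the order can be chosen to depend only on these data. If $i\in I_j$ and $V_i$ meets $H_j$, let $\epsilon_i$ be the class of an exceptional fibre of the $i$-th blow up. Then $\pi_\star\epsilon_i=0$ and $\bar\epsilon_i=e_i$. Put $\xi_i=t^{-\epsilon_i}z^{e_i}$.

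For a codimension one cone $\rho$, let $V_\rho$ be the toric curve and let $a(j)$ be the first element of $I_j\cap\rho$. Then $\kappa_\rho=\pi^\star V_\rho-\sum_j(L_j\cdot V_\rho)\,\epsilon_{a(j)}$. Here and in the next formula, $j$ runs over the indices with $I_j\cap\rho\neq\emptyset$ and $L_j\cdot V_\rho>0$.

\begin{prop}\label{prop:slab}
The walls of $\sS_\infty$ with $\pi_\star A=0$ are slabs. Their product at a general point of $\rho$ is
\begin{equation}\label{eq:slab}
f_\rho=\prod_j\Big(\xi_{a(j)}^{-1}\big(1+\textstyle\sum_{i\in I_j\cap\rho}\xi_i\big)\Big)^{L_j\cdot V_\rho}.
\end{equation}
\end{prop}

\begin{proof}
A curve contributing to such a wall lies in a fibre $\pi^{-1}(p)$ of positive dimension, and its puncture lies on a stratum of dimension $\leq1$. As the $H_j$ are general, $p$ is one of the $L_j\cdot V_\rho$ transverse intersection points of some $H_j$ with the open orbit of some $V_\rho$, and it lies on no other $H_{j'}$. The tropical curve then maps to $\rho$. The contribution of $p$ depends only on an \'etale neighbourhood of $p$, so we may compute it in a model.

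Let $J=I_j\cap\rho$, with first element $a$. Take $V'=(\PP^1)^{r-1}\times\PP^1$ with its toric boundary, and let $H'$ be a general fibre of the last projection. Identify $\rho$ with a maximal cone of the fan of $(\PP^1)^{r-1}$, and blow up $V'_i\cap H'$ for $i\in J$ as above. Set $t^A=0$ for all classes not contracted in $(\PP^1)^{r-1}$. If $G$ denotes the general fibre over $(\PP^1)^{r-1}$, the remaining classes are
\[ A=bG-\textstyle\sum_{i\in J}p_i\epsilon_i,\qquad\bar A=b(e_++e_-)-\sum_{i\in J}p_ie_i. \]

A wall must have $b=0$, so there are no walls inside $\sigma_\pm$. Broken lines cannot cross facets of $\sigma_\pm$ other than $\rho$, since $t^\kappa=0$ there. Near $y\in\rho$, on the side $\sigma_+$, we therefore have $\vartheta_+=z^{e_+}$, $\vartheta_-=z^{e_-}F_y$ and $\vartheta_i=z^{e_i}$ for $i\in\rho$. As $\kappa_\rho=G-\epsilon_a$, this gives $\vartheta_+\vartheta_-=t^G\xi_af_y$.

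Now expand $\vartheta_+\vartheta_-$ by Theorem \ref{thm:GS}. The condition $e_++e_--\bar A\in B$ forces $b=1$ and $p_i\geq0$. The strict transform of $H'$ is a section over $(\PP^1)^{r-1}$, so its degree $1-\sum p_i$ on $A$ is nonnegative. Hence
\[ \xi_af_y=N_\emptyset+\textstyle\sum_{i\in J}N_i\,\xi_i . \]
Here $N_\emptyset$ counts maps to the fibre through a general point, and $N_i$ counts maps to the fibre through a general point of $\Delta_i$. So $N_\emptyset$ is unchanged if we omit all blow ups, and $N_i$ is unchanged if we omit all but the $i$-th. In these two cases the same computation gives $f_y=N_\emptyset$ and $f_y=N_i+N_\emptyset\xi_i^{-1}$. Since $f_y$ has constant term $1$, we get $N_\emptyset=N_i=1$. Multiplying over all points $p$ gives \eqref{eq:slab}.
\end{proof}

\subsection{Completing the initial walls}

Let $P$ be a smooth projective toric variety whose boundary is partitioned into nef divisors $M_1,\dots,M_l$, with $M_1$ ample. Let $X$ be the intersection of general members of $|M_2|,\dots,|M_l|$, and let $D$ be cut out by a general member of $|M_1|$.

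Take $V=\PP(\mathcal O\oplus\mathcal O(M_1))$, with disjoint sections $V_0$ and $V_\infty$ such that $V_0\sim V_\infty+M_1$. Apply Construction \ref{con:ci} with $L_1=V_\infty+M_1$ and $L_j=M_j$ for $j>1$. Then $H_1\simeq P$ is disjoint from $V_\infty$, and we obtain a maximal degeneration of $(X,D)$. The divisor $\fD=\pi^\star V_0$ is nef. A curve in $V$ has degree zero on $V_0$ if and only if it lies in $V_\infty$.

\begin{thm}\label{thm:ci2}
\leavevmode
\begin{enumerate}
\item If $l=1$, so that $X=P$ is a toric Fano manifold, then $\sS_\infty$ is the unique consistent wall structure whose walls of degree $0$ are given by \eqref{eq:slab}.
\item If $P$ is a product of projective spaces, then $\sS_\infty$ is the unique consistent wall structure whose walls with $\pi_\star A=0$ are given by \eqref{eq:slab}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A connected curve of degree $0$ is either contracted by $\pi$ or lies over $V_\infty$, where $\pi$ is an isomorphism. In the second case $\bar A$ is a linear relation among the rays of the fan of $V$. It cannot be a nonzero vector supported on one cone, so there is no wall. Apply Proposition \ref{prop:slab} and Theorem \ref{thm:unique}.

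(2) Suppose there is a second such structure, and let $C$ be a discrepancy of minimal order. Then $\pi_\star C\neq0$ and $c_0\geq0$. The divisor $\sum_{i\in I_1}\Delta_i$ is nef, and $c_0-c_\infty=M_1\cdot\pi_\star C$. So if $c_0=0$, then
\begin{equation}\label{eq:ineq}
\textstyle\sum_{i\in I_1\setminus\infty}c_i\ \geq\ -c_\infty=M_1\cdot\pi_\star C>0 .
\end{equation}
In any case $c$ has a positive coordinate. By Lemma \ref{lem:key}(1), $C$ is a discrepancy on some $\rho$. For any such $\rho$ we have $C=A+\kappa_\rho$ with $\pi_\star A\neq0$. Then $\pi_\star A$ has nonzero degree on $V_0$ or $V_\infty$, so $\rho$ contains $0$ or $\infty$.

If $0\in\rho$, then $c_0>0$. Lemma \ref{lem:key}(2) gives a discrepancy on a cone containing neither $0$ nor $\infty$, which we have just excluded.

So $\infty\in\rho$ and $c_0=0$. The curve $V_\rho$ is a line in one factor of $V_\infty\simeq P$. Let $R$ be the set of rays of that factor. It contains the two indices $i,j$ of Lemma \ref{lem:key}(2). For $k\in\rho$, the set $(\rho\cup i\cup j)\setminus k$ is a cone only if $k\in R$. By the lemma, all positive coordinates of $c$ lie in $R$ and equal $1$. The left side of \eqref{eq:ineq} is then at most
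\[ |I_1\cap R|=M_1\cdot V_\rho<M_1\cdot\pi_\star C, \]
a contradiction.
\end{proof}

\subsection{The invariants}

For $\mathbf i=(i_1,\dots,i_l)\in I_1\times\dots\times I_l$ put $V_{\mathbf i}=V_0\cap V_{i_1}\cap\dots\cap V_{i_l}$. Let $f^{\mathbf i}_\out$ be the function $f_\out$ for an ordering in which each $i_j$ comes first. Given $\gamma\in H^{2n-4}(V)$, write $\gamma\cap[V_{\mathbf i}]=\sum_\rho\gamma_{\mathbf i,\rho}[V_\rho]$ in the homology of $V_{\mathbf i}$.

\begin{prop}\label{prop:numbers}
In the situation of Construction \ref{con:ci},
\[ \sum_{\mathbf i,\rho}\gamma_{\mathbf i,\rho}\,\deg_\rho\log f^{\mathbf i}_\out=\sum_\beta(D\cdot\beta)\,N_\beta(\gamma)\,t^\beta x^{D\cdot\beta}. \]
\end{prop}

\begin{proof}
Let $\fD_{\mathbf i}$ be the strict transform of $V_{\mathbf i}$. Then $[D]=\sum[\fD_{\mathbf i}]$ on $\fD$, so
\[ N_\beta(\gamma)=\sum_{\mathbf i}\gamma\cdot\pi_\star(\fZ_\beta|_{\fD_{\mathbf i}}). \]

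The divisor class $\pi_\star(\fZ_\beta|_{\fD_{\mathbf i}})$ on $V_{\mathbf i}$ does not depend on the ordering. Indeed, all orderings give resolutions of the same subvariety $\{\prod_{i\in I_j}x_i=s_jh_j\text{ for all }j\}$ of $V\times(\PP^1)^l$, where $x_i$ and $h_j$ are equations of $V_i$ and $H_j$. They are isomorphisms outside the loci $x_i=x_{i'}=h_j=s_j=0$ with $i\neq i'$ in $I_j$. These loci meet $V_{\mathbf i}\times\{0\}$ in codimension $\geq2$. By Construction \ref{con:refine}, $\fZ_\beta$ is the closure of its restriction to $\{\prod s_j\neq0\}$, where all the moduli spaces agree.

If each $i_j$ comes first, then $\fD_{\mathbf i}\to V_{\mathbf i}$ is an isomorphism. The $\mathbf i$-th summand is then $\sum_\rho\gamma_{\mathbf i,\rho}\,\fZ_\beta\cdot\kappa_\rho$. Apply Lemma \ref{lem:degree} and Theorem \ref{thm:main}.
\end{proof}

This completes the proof of Theorem \ref{thm:ci}.

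\section{Del Pezzo surfaces of low degree}\label{S:dP}

We now prove Theorem \ref{thm:dP}. The surface $X$ is a hypersurface of degree $d$ in $\bar V=\PP(1,a_1,a_2,a_3)$, with $D=\{x_0=0\}$. It misses the singular points of $\bar V$, which have type $\frac12(1,1,1)$ or $\frac13(1,1,2)$. Resolve them by adding the ray through $\frac12(1,1,1)$, respectively the rays through $\frac13(1,1,2)$ and $\frac13(2,2,1)$. This gives $V\to\bar V$. The monomial $x_1x_2x_3$ vanishes to order one on each new divisor, so Construction \ref{con:ci} applies with $l=1$.

\subsection{The affine manifold}

Set $t^A=0$ unless $g_\star A=0$. The remaining directions are tangent to the slice $\sum_{i\neq0}q_i=1$ of $B$, and we work in this slice. A class $A$ is determined by $\bar A$, so we may omit $t^A$ from the notation. The primitive normal of a wall $\fp$ restricts to $a_\fp$ times a primitive normal on the slice, so we attach the function $f_\fp^{a_\fp}$ there. For a wall of direction $m_\out$ over $\omega$, the number $a_\fp$ is the multiplicity $a_\omega$ of Corollary \ref{cor:surface}. It therefore suffices to identify the sliced wall structure with the plane diagram.

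Let $\ell\geq0$ be the piecewise linear function given by the pullback of $\{x_0=0\}\in|\mathcal O(1)|$. It vanishes exactly on the triangle $\sigma_0$ with vertices $e_1,e_2,e_3$. The rest of the slice consists of three half-strips in direction $m_\out$, one over each edge. Near the new divisors $\fX$ is toric. So the affine structure is nonsingular on $\{\ell>0\}$, and tropical curves are balanced there.

At the vertex $e_i$ the two adjacent half-strips are glued like the corresponding cones in the fan of $\{x_i=0\}=\PP(1,a_j,a_k)$. Hence the universal cover of $\{\ell>0\}$ is the region above $\Pi$. Write $S_s$ for the half-strip over the edge $v_s$, and $\ell_s$ for the linear part of $\ell$ on $S_s$. Put
\[ K_s=\{\ell_s\geq0,\ \ell_{s+1}\geq0\}=\RR_{\geq0}v_s-\RR_{\geq0}v_{s+1}. \]
The sequence $\ell_s(u)$ is nondecreasing in $s$ if $u$ points weakly to the right, and nonincreasing if $u$ points weakly to the left.

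For a wall contained in $\sigma_0$, the class $\pi_\star A$ has degree zero on $V_0$ and on the new divisors, so $\pi_\star A=0$. By Proposition \ref{prop:slab} these walls are slabs on the edges of $\sigma_0$. Up to a monomial, their product on the edge $v_s$ is $(1+z^{v_s})^{d/a_s}$.

\begin{lem}\label{lem:cone}
Every other wall in $S_s$ has direction in $K_{s-1}\cap K_s$.
\end{lem}

\begin{proof}
Take a punctured map contributing to the wall. By (P1), the slope of $\ell$ along an oriented edge is the degree of $\mathcal O(1)$ on the curve behind it, so it is nonnegative. We prove the assertion for all edges meeting $\{\ell>0\}$, including the leg, by induction towards the leg. Let $u$ be the direction of such an edge and let $q$ be the position of its initial vertex.

If $q$ lies in the interior of $S_s$, the assertion follows from balancing. If $q$ lies on $S_s\cap S_{s+1}$ above the bottom, balancing gives $u\in K_s$.

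The point $q$ cannot lie in the interior of an edge of $\sigma_0$. Otherwise, by balancing, an edge would arrive from the interior of $\sigma_0$. The curve behind that edge would have degree zero and lie over $[1:0:0:0]$, where $\fX\to\bar V$ is an isomorphism. So it would be constant, and the edge would have direction zero.

Finally let $q$ be the vertex $e_i$ at the bottom of $S_s\cap S_{s+1}$. The corresponding component maps to the toric surface $V_i$, and not into its boundary. As no edge decreases $\ell$, it meets the boundary curves with $\ell>0$ only at the outgoing special point. The other two boundary curves have rays $-v_s$ and $v_{s+1}$. Balancing in $V_i$ gives $u\in K_s$.

Thus $u\in K_s$ whenever $q\in S_s\cap S_{s+1}$. By monotonicity, $u\in K_{s+1}$ if the edge lies in $S_{s+1}$, and $u\in K_{s-1}$ if it lies in $S_s$.
\end{proof}

\subsection{Consistency in the plane}

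\begin{proof}[Proof of Theorem \ref{thm:dP}]
Let $e_i$ be the vertex between the edges $v_s$ and $v_{s+1}$, and let $e_j$ and $e_k$ be their other endpoints. Put $z_1=z^{-v_s}$ and $z_2=z^{v_{s+1}}$. By Lemma \ref{lem:cone}, all wall functions on $S_s\cup S_{s+1}$ above the bottom lie in $\mathbb C\llbracket z_1,z_2\rrbracket$. Each exponent occurs in finitely many walls, since in a given cone it determines the class. So path ordered products are defined in this ring.

A broken line for $e_1$, $e_2$ or $e_3$ carrying the class $A$ moves with $\ell$-slope $\mathcal O(1)\cdot A\geq0$, so it never enters $\sigma_0$ from outside. Hence $\vartheta_1,\vartheta_2,\vartheta_3$ are monomials on $\sigma_0$. Just above the edges $v_s$ and $v_{s+1}$, the pair $(\vartheta_j/\vartheta_i,\vartheta_k/\vartheta_i)$ therefore equals
\begin{equation}\label{eq:pairs}
\big(z_1,\ z^{m}(1+z_1)^{d/a_s}\big)\qquad\text{and}\qquad\big(z^{m'}(1+z_2)^{d/a_{s+1}},\ z_2\big),
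\end{equation}
respectively, for some exponents $m,m'$.

By (C1) and (C2), this pair is transported along any general path in $S_s\cup S_{s+1}$ by the path ordered product. These identities remain valid for series in $z_1,z_2$, because each coefficient is given by the same finite sum. Path ordered products preserve leading monomials, so $z^m=z_2$ and $z^{m'}=z_1$.

At every general point the pair thus generates $\mathbb C\llbracket z_1,z_2\rrbracket$ topologically. Hence the product around any small loop in $\{\ell>0\}$ is the identity. Moreover, the pairs \eqref{eq:pairs} are the images of $(z_1,z_2)$ under crossing, from below, the two initial rays arriving at $e_i$. So the diagram is also consistent at $e_i$ once the slabs on $\Pi$ are replaced by the initial rays.

At a consistent point, the outgoing rays are determined by the incoming ones \cite[Theorem 1.4]{GPS}. An outgoing term depends only on its own backward continuation and on incoming terms of smaller $\ell$-slope. By induction on this slope, and then on the value of $\ell$ at the point, our diagram is the completion of the initial rays. Corollary \ref{cor:surface} now gives \eqref{eq:gra}.
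\end{proof}

\section{Explicit calculations}\label{S:calc}

We record the lowest order terms in some examples. They are not used in the proofs.

\subsection{Del Pezzo surfaces}

In Theorem \ref{thm:dP}, the coefficients of $x$ on the vertical rays of one period are as follows.
\begin{center}
\begin{tabular}{|c|l|c|}\hline
degree&coefficients&sum\\\hline
$3$&$9,9,9$&$27$\\
$2$&$16,12,16,12$&$56$\\
$1$&$45,36,50,36,45,40$&$252$\\\hline
\end{tabular}
\end{center}
The first two sums count the lines on $X$. The third counts the $240$ lines and the $12$ nodal anticanonical curves.

\subsection{$\PP^3$ and a quartic surface}

Use the degeneration of Theorem \ref{thm:ci2}(1), keep only classes with $g_\star A=0$, and omit $t$. The theta functions satisfy
\[ \vartheta_1\vartheta_2\vartheta_3\vartheta_4=\vartheta_\infty^4,\qquad\vartheta_0\vartheta_\infty=\vartheta_1+\vartheta_2+\vartheta_3+\vartheta_4 . \]
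Write $z_i=z^{e_i}$. At a point with $q_0\gg q_2>q_1>q_3>0$ one finds, to first order in $x^4$,
\begin{align*}
\vartheta_0&=x^{-1}(1+6x^4),&\vartheta_1&=z_1+4x^4(3z_2+3z_3+z_3^2/z_2),\\
\vartheta_2&=z_2+12x^4(z_1+z_3),&\vartheta_3&=z_3+4x^4(z_1+z_2)^3/(z_1z_2).
\end{align*}
Solving the relations for $\vartheta_4$, its coefficient of $z_3^{-1}$ is
\[ x^4\,\frac{(z_1+z_2)^4}{z_1z_2}\Big(1+\big(80+16\tfrac{z_1}{z_2}+16\tfrac{z_2}{z_1}\big)x^4+\dots\Big). \]
By (C2), the last factor is the correction to the slab function on $q_3=0$. So $\log f_\out=80x^4+\dots$ along the edges of the tetrahedron $B_\infty$, and there are no outgoing walls of this degree elsewhere.

By Theorem \ref{thm:main}, the curve of contact points of fourfold tangent lines has multiplicity $20$ along each edge. This agrees with Salmon's formula, according to which the flecnodal curve of a quartic is cut out by a form of degree $20$.

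The same calculation gives $9x^3$ for $(\PP^2,E)$, as in \cite{Gra}. For $\PP^4$ and a quintic threefold it gives $650x^5$, in agreement with the degree $130$ of the equation of the flex locus \cite{BDSW}.

\begin{thebibliography}{ACGS2}
\bibitem[ACGS1]{ACGS1} D. Abramovich, Q. Chen, M. Gross, B. Siebert, \textit{Decomposition of degenerate Gromov-Witten invariants}, Compos. Math. 156, 2020.
\bibitem[ACGS2]{ACGS2} D. Abramovich, Q. Chen, M. Gross, B. Siebert, \textit{Punctured logarithmic maps}, arXiv:2009.07720.
\bibitem[AG]{AG} H. Arg\"uz, M. Gross, \textit{The higher-dimensional tropical vertex}, Geom. Topol. 26, 2022.
\bibitem[BDSW]{BDSW} L. Bus\'e, C. D'Andrea, M. Sombra, M. Weimann, \textit{The geometry of the flex locus of a hypersurface}, Pacific J. Math. 304, 2020.
\bibitem[CPS]{CPS} M. Carl, M. Pumperla, B. Siebert, \textit{A tropical view on Landau-Ginzburg models}, preprint, 2010.
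\bibitem[GRS]{GRS} M. van Garrel, H. Ruddat, B. Siebert, \textit{Intrinsic enumerative mirror symmetry: Takahashi's log mirror symmetry for $(\PP^2,E)$ revisited}, arXiv:2505.22380.
\bibitem[Gon]{Gon} E. Goncharov, \textit{Mirrors to toric degenerations via intrinsic mirror symmetry}, arXiv:2608.07381.
\bibitem[Gra]{Gra} T. Gr\"afnitz, \textit{Tropical correspondence for smooth del Pezzo log Calabi-Yau pairs}, J. Alg. Geom. 31, 2022, arXiv:2005.14018.
\bibitem[GHS]{GHS} M. Gross, P. Hacking, B. Siebert, \textit{Theta functions on varieties with effective anti-canonical class}, Mem. Amer. Math. Soc. 278, 2022.
\bibitem[GPS]{GPS} M. Gross, R. Pandharipande, B. Siebert, \textit{The tropical vertex}, Duke Math. J. 153, 2010.
\bibitem[GS1]{GS1} M. Gross, B. Siebert, \textit{From real affine geometry to complex geometry}, Ann. of Math. 174, 2011.
\bibitem[GS2]{GS2} M. Gross, B. Siebert, \textit{Logarithmic Gromov-Witten invariants}, J. Amer. Math. Soc. 26, 2013.
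\bibitem[GS3]{GS3} M. Gross, B. Siebert, \textit{Intrinsic mirror symmetry}, arXiv:1909.07649.
\bibitem[GS4]{GS4} M. Gross, B. Siebert, \textit{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. 229, 2022, arXiv:2105.02502.
\bibitem[Joh]{Joh} S. Johnston, \textit{Punctured log Gromov-Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.
\bibitem[Lin]{Lin} Y.-S. Lin, \textit{Enumerative geometry of del Pezzo surfaces}, arXiv:2005.08681.
\bibitem[Man]{Man} C. Manolache, \textit{Virtual pull-backs}, J. Alg. Geom. 21, 2012.
\end{thebibliography}

\end{document}
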